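\documentclass[leqno]{amsart}
\usepackage{amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{thm}[subsubsection]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\lf}{[\![}
\newcommand{\rf}{]\!]}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{$q$-connections over the Habiro ring}
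\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the category of $q$-connections on a smooth $\Z$-algebra stays independent of coordinates when the $(q-1)$-adic completion is replaced by Habiro's completion at all roots of unity. Under a nilpotence condition on the curvatures, we construct an equivalence for any two systems of coordinates, without inverting any prime. On vector bundles of level at most $w$, which include those of rank at most $w$, the equivalence becomes canonical and functorial after inverting $w!$, and it extends the known one over $\Z[1/2]\lf q-1\rf$.

Neither the nilpotence condition nor the inversion of $w!$ can be omitted. The tensor category of all vector bundles depends on the coordinates, whichever integer is inverted.
\end{abstract}

\maketitle

\section*{Introduction}

Scholze conjectured that the tensor category of vector bundles with $q$-connection over $R\lf q-1\rf$, for a smooth $\Z$-algebra $R$, does not depend on the \'etale coordinates used to define it \cite[Conjecture~7.5]{S}. He also asked whether coordinate independence really needs the completion at $q-1$ \cite[\S1]{S}. We answer this question for $q$-connections over the Habiro ring $\varprojlim_n\Z[q]/\{n\}!$, where $\{n\}!=(q-1)\cdots(q^n-1)$.

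As an example, take $R=\Z[x]$ and $D=(q-1)\nabla_{x,q}$, so that $Dx-qxD=q-1$. Conjugation by $\sum_nD^n/\{n\}!$ fixes $D$ and sends $x$ to $x+1+xD$. This substitute for $x\mapsto x+1$ makes sense at every root of unity, and it is invertible once power series in $D$ are allowed. At a primitive $m$-th root of unity $D^m$ is linear, and is called the $m$-curvature. On a vector bundle, power series in $D$ act exactly when all curvatures are nilpotent. We build these series into the definition of a $q$-connection. For $(q-1)$-complete modules this is no restriction.

Chatzistamatiou \cite{C} used the $q$-crystalline site of \cite{BS} to construct a natural equivalence between the categories of $(q-1)$-complete $q$-connections for two systems of coordinates, provided that $2$ is invertible. Over the Habiro ring, the closest results concern cohomology with constant coefficients. Wagner showed that the $q$-Hodge complex has no functorial version compatible with $q$-de Rham--Witt complexes \cite{W1}, and that it has a canonical descent to the Habiro ring if the primes up to the dimension are invertible \cite{W2}. Scholze's analytic Habiro stack, discussed in \cite[\S1.1]{W2}, is free of coordinates, but it lives over an analytic base and has different fibres at roots of unity.

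Our first result is Theorem \ref{thm-equivalence}. For any two systems of \'etale coordinates on a smooth $\Z$-algebra, the categories of $q$-connections over the Habiro ring are equivalent. The equivalence respects the unit object, vector bundles, ranks and $q$-Hodge complexes. It also holds for the larger class of $q$-difference modules, on which only $D$ is required to act. This equivalence depends on a choice.

Our second result, Theorem \ref{thm-functorial}, removes the choice on vector bundles of \emph{level $\le w$} when $w!$ is invertible. The level bounds the order of nilpotence of the curvatures, much as in \cite{OV}, and it is at most the rank. We obtain canonical pullback functors for all ring homomorphisms, compatible with composition and, as far as the level allows, with tensor products. In characteristic zero they induce the ordinary pullback of $\hbar$-connections near every root of unity (Proposition \ref{prop-realization}). After $(q-1)$-completion a change of coordinates gives back the equivalence of \cite{C} (Proposition \ref{prop-comparison}).

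One would like to have a canonical tensor equivalence with no restrictions. We show in Section \ref{sec-counter} that none exists, even for the coordinates $x$ and $x-1$ on $\Z[1/N][x^{\pm1}]$. Without the nilpotence condition the categories are not equivalent. The identification in characteristic zero does not come from an exact functor in level $\le w$ unless $w!$ is invertible. Finally, there is no exact monoidal equivalence between the categories of all vector bundles, so the literal analogue of Scholze's conjecture over the Habiro ring is false for every $N$.

As in \cite{C}, the equivalence is given by a bimodule of operators. We describe it by symbols, as $H\lf t\rf\cdot F$, where $H$ is the Habiro ring of $R$ and $F$ is an explicit series. The series $F$ is an analogue of the admissible series of \cite{KS}, and the use of Dwork's lemma for such series follows \cite{GSWZ}. For polynomial changes of coordinates, our basis $\Gamma_n$ can be given by the $\lambda$-operations used by Pridham \cite{P}. The splitting of $q$-Weyl algebras at roots of unity is well known, see \cite{GLQ}.

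\section{$q$-connections over the Habiro ring}

\subsection{The Habiro ring of a framed algebra}
Let $\Sigma\subset\Z[q]$ be the set of products of cyclotomic polynomials $\Phi_m$, and put $\Z[\zeta_m]=\Z[q]/\Phi_m$. The letter $f$ always denotes an element of $\Sigma$. A $\Z[q]$-module $M$ is topologized by the submodules $fM$, and is \emph{complete} if $M=\varprojlim M/f$. Complete modules are the same as systems $(M_f)$ with $M_{ff'}/f=M_f$. Indeed, the sequences $M_{f'}\xrightarrow{f}M_{ff'}\to M_f\to0$ stay exact in the limit over $f'$, because the kernels of the first arrows have surjective transition maps.

A \emph{framed algebra} $(R,x)$ is an \'etale map $P=\Z[x_1,\dots,x_d]\to R$. We recall its Habiro ring from \cite{GSWZ} and \cite[\S2]{W2}. Let $\psi^m:P\to P$ send $x_i$ to $x_i^m$. The closed subschemes $\Phi_m=0$, for $\Phi_m\mid f$, cover $\Spec P[q]/f$. On the $m$-th one we take the \'etale algebra $R\otimes_{P,\psi^m}P[\zeta_m]$, and we write $\iota_m(r)=r\otimes1$. Two of the subschemes meet only if their indices are $m$ and $p^am$ for a prime $p$, and then they meet in characteristic $p$. There we identify the two algebras by the relative Frobenius, $\iota_{p^am}(r)=\iota_m(r)^{p^a}$.

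Finite surjections of noetherian schemes are of effective descent for separated \'etale schemes of finite type \cite[IX.4.7]{SGA}, and affineness descends by Chevalley's theorem. So we get an \'etale $P[q]/f$-algebra for each $f$. Their limit is the \emph{Habiro ring} $H=H_x$. The ring $H/\Phi_m$ is free over $R_m:=\iota_m(R)[\zeta_m]\cong R\otimes\Z[\zeta_m]$ on the monomials with exponents $<m$, and $\iota_m(x_i)=x_i^m$. The $(q-1)$-completion of $H$ is $R\lf q-1\rf$.

\begin{lemma}\label{lem-universal}
Let $C$ be a noetherian $P[q]$-algebra, and let $J_m\ni\Phi_m$ be finitely many ideals with nilpotent product. Let $j_m:R\to C/J_m$ be homomorphisms such that $j_m(x_i)=x_i^m$, and $j_{p^am}(r)=j_m(r)^{p^a}$ modulo every prime containing $J_m+J_{p^am}$. Then a unique $P[q]$-algebra map $H\to C$ induces the $j_m$.
\begin{proof}
The $j_m$ define sections of an \'etale $C$-scheme over the closed subschemes $\Spec C/J_m$. On the intersections they agree pointwise, hence they agree. By the same descent theorem they glue uniquely.
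\end{proof}
\end{lemma}

The flatness of $H/f$ over $P[q]/f$ has the following consequences, which we use freely. The $x_i$, the nonzero integers and the elements of $\Sigma$ are nonzerodivisors in $H$. The rings $H/f$ and $H/x_i$ have no $\Z$-torsion. An element divisible by powers of several distinct $\Phi_m$ is divisible by their product. We put $K=H[\Sigma^{-1}]\otimes\Q$ and extend the $\Phi_m$-adic order $\ord_m$ from $H$ to $K$. An element of $H[\Sigma^{-1}]$ lies in $H$ if and only if all its orders are $\ge0$.

By \'etaleness, $q\mapsto q^p$, $x_i\mapsto x_i^p$ extends uniquely to a Frobenius lift $\phi_p$ on the $p$-adic completion of $H$.

\begin{lemma}\label{lem-frobenius}
The map $\phi_p:H/(p^\nu,\Phi_m)\to H/(p^\nu,\Phi_{pm})$ sends $\iota_m(r)$ to $\iota_{pm}(r)$. If $p\nmid m$, then $\phi_p$ also induces an endomorphism of $H/(p^\nu,\Phi_m)$, which preserves the image of $R_m$.
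\begin{proof}
The polynomial $\Phi_m(q^p)$ is $\Phi_{pm}$ if $p\mid m$, and $\Phi_m\Phi_{pm}$ otherwise. The maps $\phi_p\iota_m$ and $\iota_{pm}$ agree on the $x_i$ and modulo the nilpotent ideal $(p,\Phi_m)$, so they agree. For the second claim compare $\phi_p\iota_m$ with $\iota_m\phi$ in the same way, where $\phi$ is the Frobenius lift on $R/p^\nu$ with $\phi(x_i)=x_i^p$.
\end{proof}
\end{lemma}

\subsection{$q$-connections}
By Lemma \ref{lem-universal}, the substitution $x_i\mapsto qx_i$ extends to an automorphism $\gamma_i$ of $H$ that fixes every $R_m$. By uniqueness, the $\gamma_i$ commute with each other and with $\phi_p$, and $\gamma_i\equiv1$ modulo $x_i$ and modulo $q-1$. We write
$$\gamma_i=1+x_iD_i,\qquad D_i=(q-1)\nabla_i .$$
Then $D_ia=\gamma_i(a)D_i+D_i(a)$ for $a\in H$. Induction gives
\begin{equation}\label{eq-weyl}
D_i^mx_i=q^mx_iD_i^m+(q^m-1)D_i^{m-1},\qquad x_i^mD_i^m=q^{-\binom m2}\prod_{j=0}^{m-1}(\gamma_i-q^j).
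\end{equation}
In particular,
\begin{equation}\label{eq-curvature}
\gamma_i^m\equiv1+(-1)^{m-1}x_i^mD_i^m\mod\Phi_m .
\end{equation}
For a multi-index $n$ put $\ell_m(n)=\sum_i\lfloor n_i/m\rfloor$ and $\{n\}!=\prod_i\{n_i\}!=\prod_m\Phi_m^{\ell_m(n)}$. Since $D_i^m$ vanishes on $H/\Phi_m$, we have $D^nH\subset\{n\}!H$.

Spaces of operators carry the topology of pointwise convergence, for which composition is separately continuous. Every series $\sum_na_nD^n$ with $a_n\in H$ converges. Evaluation on monomials shows that the $a_n$ are determined by the sum and depend continuously on it. So these series form a closed subring $\cB=\cB_x$ of $\End_{\Z[q]}(H)$. Let $\cA=\cA_x$ be the ring generated by $\cB$ and the $\nabla_i$.

Throughout, $\kappa$ is a finite field that is a quotient of some $\Z[q]/f$. We let $\OO$ be either $\Z[\zeta_m]$, or a field $\kappa$ in which $q$ has exact order $m$. A subscript $\OO$ denotes base change.

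\begin{lemma}\label{lem-azumaya}
The algebra $\cB_\OO$ is free of rank $m^{2d}$ over the central subring $R_\OO\lf D^m\rf=R_\OO\lf D_1^m,\dots,D_d^m\rf$. If $\OO=\kappa$, it is a matrix algebra over this subring.
\begin{proof}
Centrality follows from \eqref{eq-weyl}, and the $x^iD^j$ with exponents $<m$ form a basis. For such exponents $D^j(x^i)=0$ unless $i\ge j$, and $D^j(x^j)=\{j\}!$ is nonzero in $\kappa$. Hence $\cB_\kappa/(D^m)\to\End_{R_\kappa}(H_\kappa)$ is bijective. Matrix units lift to $\cB_\kappa$ by completeness.
\end{proof}
\end{lemma}

Thus $I_m=\Phi_m\cB+\sum_i\cB D_i^m$ is a two-sided ideal. By Lemma \ref{lem-blowup},
\begin{equation}\label{eq-A}
\cA=\sum_k(q-1)^{-k}I_1^k=\cB\otimes_{\Z[q,D]}\Z[q,\nabla]=\Z[q,\nabla]\otimes_{\Z[q,D]}\cB .
\end{equation}
So the $(q-1)$-completion of $\cA$ consists of the series $\sum a_n\nabla^n$ with $a_n\to0$ in $R\lf q-1\rf$. This is the algebra of \cite[\S2.5]{C}.

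\begin{definition}
A \emph{$q$-connection} on $(R,x)$ is a complete $\cA$-module. A \emph{$q$-difference module} is a complete $\cB$-module. Either is a \emph{vector bundle} of rank $r$ if $M/f$ is projective of constant rank $r$ over $H/f$ for every $f$. A sequence of vector bundles is \emph{exact} if it is exact modulo every $f$. The \emph{$q$-Hodge complex} of $M$ is the Koszul complex of $D_1,\dots,D_d$ on $M$.
\end{definition}

Let $M$ be a vector bundle. It has no $\Sigma$-torsion, and it is a $q$-connection if and only if $I_1M\subset(q-1)M$. The image of $R_m\lf D^m\rf$ in $\End(M/\Phi_m)$ is finite over $R_m$, hence a Jacobson ring, and the $D_i^m$ lie in its Jacobson radical. So the \emph{$m$-curvatures} $D_i^m$ are nilpotent on $M/\Phi_m$, and the $D_i$ are nilpotent on each $M/f$. Conversely, commuting operators $D_i$ with the Leibniz rule and with nilpotent curvatures define an action of $\cB$. The tensor product of vector bundles is $M\widehat\otimes_HN$ with the operators $\gamma_i\otimes\gamma_i$. Its curvatures are nilpotent by \eqref{eq-curvature}.

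\section{Change of coordinates}

Let $(R,x)$ and $(S,y)$ be framed algebras, with $d$ and $e$ coordinates. Let $\varphi:S\to R$ be any ring homomorphism, and put $g_j=\varphi(y_j)$. We write $H',\cB',D_j',I_m'$ for the objects attached to $(S,y)$. We fix $w\ge1$ such that $w!$ is invertible in $R$. The choice $w=1$ is always allowed, and it suffices for Theorem \ref{thm-equivalence}.

\subsection{Kernels}

\begin{lemma}\label{lem-sequence}
For every $g\in R$ there are $a_1,a_2,\ldots\in H$ such that
\begin{enumerate}
\item[(a)] $a_k\bmod\Phi_m$ lies in $R_m$ whenever $m\mid k$,
\item[(b)] $a_{mi}\equiv\iota_m(g)^i\bmod\Phi_m$ for all $m$ and $1\le i\le w$,
\item[(c)] $a_k\equiv\phi_p(a_{k/p})\bmod p^{v_p(k)}$ for every prime $p\mid k$.
\end{enumerate}
\begin{proof}
We use induction on $k$. Choose $a\in H$ with $a\equiv\phi_p(a_{k/p})\bmod p^{2v_p(k)}$ for all $p\mid k$. We claim that for each $m\mid k$ there is $z_m\in R_m$ with $a\equiv z_m\bmod(k^2,\Phi_m)$, and that we may take $z_m=\iota_m(g)^{k/m}$ if $k/m\le w$.

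This can be checked for each $p\mid k$ separately. If $p\mid m$, apply the first part of Lemma \ref{lem-frobenius} to $a_{k/p}\bmod\Phi_{m/p}$. If $p\nmid m$, then $m\mid k/p$ and the second part applies. If in this case $k/m\le w$, then $p\le w$ is invertible and there is nothing to check.

Choose $c_m\in H$ with $z_m-a\equiv k^2c_m\bmod\Phi_m$. The idempotents of $\Q[q]/(q^k-1)$ have denominator dividing $k$. So there are $\epsilon_m\in\Z[q]$ congruent to $k$ modulo $\Phi_m$ and to $0$ modulo the other factors of $q^k-1$. Put $a_k=a+k\sum_{m\mid k}\epsilon_mc_m$.
\end{proof}
\end{lemma}

\begin{definition}
A \emph{kernel} for $\varphi$ is a series
$$F=\exp\Bigl(\sum_{j=1}^e\sum_{k\ge1}\frac{(-1)^{k-1}a_{j,k}\,t_j^k}{k(q^k-1)}\Bigr)\in K\lf t_1,\dots,t_e\rf,$$
where $(a_{j,k})_k$ is a sequence for $g_j$ as in Lemma \ref{lem-sequence}.
\end{definition}

The operators $\gamma_i$ and $D_i$ act on the coefficients of such series. We also use the substitution $\gamma_{t_j}=1+t_jD_{t_j}$ given by $t_j\mapsto qt_j$.

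\begin{lemma}\label{lem-kernel}
The module $H\lf t\rf F$ is stable under the $D_i$ and the $D_{t_j}$. On its reduction modulo $\Phi_m$, the operator $D_i^m$ is multiplication by a series in $R_m\lf t_1^m,\dots,t_e^m\rf$ of the form
$$c_i=\sum_j\iota_m(\partial g_j/\partial x_i)\,t_j^m+(\text{higher terms}).$$
\begin{proof}
Suppose that $b_k\in H$ satisfy the congruences (c). Dwork's lemma \cite[Lemma~1.1]{H}, applied to each $p$-adic completion of $H$, says that $\exp(\sum(-1)^{k-1}b_kt^k/k)$ lies in $H\lf t\rf$. For $b_k=a_{j,k}$ this series is $\gamma_{t_j}F/F$.

Next take $b_k=(\gamma_i-1)(a_{j,k})/(q^k-1)$. By (a), $D_i(a_{j,k})$ is divisible by $q^k-1$, so $b_k\in x_iH$. The $b_k$ satisfy (c), since $\phi_p$ commutes with $\gamma_i$ and $q^k-1$ is a nonzerodivisor modulo $p^\nu$. Hence $\gamma_iF/F\in H\lf t\rf$. It is $1$ modulo $x_i$, because $H/x_i$ has no $\Z$-torsion. This proves stability.

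An $H[t]$-linear endomorphism of $(H/\Phi_m)\lf t\rf F$ is multiplication by a series. If it commutes with all $\gamma_i$ and $\gamma_{t_j}$, the series is invariant under them, and so lies in $R_m\lf t^m\rf$. This applies to $D_i^m$. By \eqref{eq-curvature}, $\gamma_i^mF/F\equiv1+(-1)^{m-1}x_i^mc_i$. Taking logarithms, we see that $c_i$ has no constant term, and that the coefficient of $t_j^m$ in $x_i^mc_i$ is
$$\frac1m\cdot\frac{\gamma_i^m-1}{q^m-1}(a_{j,m}).$$
The operator $(\gamma_i^m-1)/(q^m-1)$ preserves $H$ and induces the derivation $x_i\partial/\partial x_i$ of $H/\Phi_m$. This derivation sends $\iota_m(g_j)$ to $mx_i^m\iota_m(\partial g_j/\partial x_i)$.
\end{proof}
\end{lemma}

\subsection{A bimodule of operators}
Put $\theta=w/(w+1)$. Let $J_m\subset H\otimes_{\Z[q]}H'$ be the ideal generated by $\Phi_m$ and by lifts of the elements $\iota_m\varphi(s)\otimes1-1\otimes\iota_m(s)$, for $s\in S$.

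\begin{definition}
We denote by $\cD_\varphi$ the set of $\Z[q]$-linear maps $u:H'\to H$ whose $H$-linear extension to $H\otimes H'$ satisfies
$$u(J_m^k)\subset\Phi_m^{\lceil\theta k\rceil}H\qquad\text{for all }m,k .$$
\end{definition}

This definition involves no kernel.

\begin{lemma}\label{lem-composition}
We have $\cD_\varphi\circ\cD_\chi\subset\cD_{\varphi\chi}$ for composable $\varphi,\chi$, and $\cB\subset\cD_{\id}$ for the identity of $(R,x)$. In particular, $\cD_\varphi$ is a $(\cB,\cB')$-bimodule.
\begin{proof}
The ring $H\otimes H'$ acts on operators, and the condition says that $J_m^k\cdot u$ is divisible by $\Phi_m^{\lceil\theta k\rceil}$. The identity $auu'-uu'c=(au-ub)u'+u(bu'-u'c)$ gives $J_m^k\cdot(uu')\subset\sum_{i+j=k}(J_m^i\cdot u)(J_m^j\cdot u')$, and the first claim follows. The Leibniz rule gives $J_m\cdot(H+HD_i)\subset\Phi_m(H+HD_i)$. Since $\cD_{\id}$ is a closed ring, it contains $\cB$.
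\end{proof}
\end{lemma}

Replacing $a_{j,k}$ by $y_j^k$ in the formula for $F$ gives $E=\sum_ny^nt^n/\{n\}!$, as both series satisfy $\gamma_{t_j}E=(1+y_jt_j)E$. Define $\Gamma_n\in K[y]$ and $\delta_n\in\Sigma$ by
$$E/F=\sum_n\Gamma_nt^n,\qquad\delta_n=\prod_m\Phi_m^{\lfloor\ell_m(n)/(w+1)\rfloor}.$$
Each $u\in\cD_\varphi$ induces a $K$-linear map $K[y]\to K$. Its \emph{symbol} is $u(E)=F\cdot\sum_nu(\Gamma_n)t^n$. The symbols of $uD_j'$ and $uy_j$ are $t_ju(E)$ and $D_{t_j}u(E)$.

\begin{proposition}\label{prop-symbols}
The map $u\mapsto(\delta_nu(\Gamma_n))_n$ is a homeomorphism $\cD_\varphi\to\prod_nH$. The operators with symbol in $H\lf t\rf F$ form a closed sub-bimodule $\cM_F\subset\cD_\varphi$.
\begin{proof}
\emph{Reduction to polynomials.} Put $\eta_j=y_j^m-a_{j,m}$ and $\fj_m=(\Phi_m,\eta_1,\dots,\eta_e)\subset H[y]$. The map $H[y]\to H\otimes H'$ is \'etale modulo $\Phi_m^k$, and $H[y]/\fj_m=(H\otimes H')/J_m$. Therefore
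\begin{equation}\label{eq-dense}
H[y]/\fj_m^k=(H\otimes H')/J_m^k\qquad\text{for all }k.
\end{equation}
So $u\in\cD_\varphi$ is determined by its restriction to $H[y]$, and depends continuously on it.

Conversely, let $u:H[y]\to H$ be $H$-linear with $u(\fj_m^k)\subset\Phi_m^{\lceil\theta k\rceil}H$ for all $m,k$. Lemma \ref{lem-universal}, applied to the maps $\iota_m\varphi$, gives compatible maps $H\otimes H'\to H[y]/\prod_{m\le k}\fj_m^k$ which send $J_m$ into $\fj_m$ for $m\le k$. Composing them with $u$ and passing to the limit extends $u$ to an element of $\cD_\varphi$.

\emph{The basis.} We have $\gamma_{t_j}(E/F)\in(1+t_jH[y]\lf t_j\rf)\cdot E/F$ by Lemma \ref{lem-kernel}. Comparing coefficients shows inductively that $P_n=\{n\}!\,\Gamma_n$ lies in $H[y]$. Since $P_n=y^n+(\text{lower terms})$, the $P_n$ form an $H$-basis of $H[y]$.

Fix $m$. Another basis consists of the $Q_n=y^i\eta^k$, where $n=i+mk$ and $0\le i_j<m$. Define $\nu$ on $K[y]$ by
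$$\nu\Bigl(\sum_nc_nQ_n\Bigr)=\min_n\bigl(\ord_mc_n+\theta\ell_m(n)\bigr).$$
Then $\nu\ge0$ on $H[y]$, $\nu\ge\theta$ on $\fj_m$, and $\nu(ab)\ge\nu(a)+\nu(b)$.

Up to sign, the coefficient of $t_j^k$ in $\log(E/F)$ is $(y_j^k-a_{j,k})/(k(q^k-1))$. It has $\nu\ge0$ if $m\nmid k$, and $\nu\ge-1$ in any case. If $k=mi$ with $i\le w$, its numerator lies in $\fj_m$ by (b), so that $\nu\ge\theta-1$. Thus $\nu\ge-\lfloor k/m\rfloor/(w+1)$ in all cases. Exponentiating gives $\nu(\Gamma_n)\ge-\ell_m(n)/(w+1)$, that is,
\begin{equation}\label{eq-estimate}
\nu(P_n)\ge\theta\ell_m(n)=\nu(Q_n).
\end{equation}

The condition on $u$ at $m$ says that $\ord_mu(Q_n)\ge\theta\ell_m(n)$ for all $n$. The change of basis is unitriangular. By \eqref{eq-estimate} and induction on $n$, the condition is equivalent to $\ord_mu(P_n)\ge\theta\ell_m(n)$ for all $n$. Since $\lceil\theta\ell\rceil=\ell-\lfloor\ell/(w+1)\rfloor$, the conditions for all $m$ together say that $u(P_n)\in(\{n\}!/\delta_n)H$. This proves the first claim.

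\emph{The sub-bimodule.} The subset $\cM_F$ is closed. By Lemma \ref{lem-kernel} it is stable under $H$ and $D_i$ on the left, and under $y_j$ and $D'_j$ on the right. Let $u\in\cM_F$ and $a\in H'$. Given $m$ and $n$, use \eqref{eq-dense} to choose $a_0\in H[y]$ with $a-a_0\in J_m^k$, where $\theta k\ge\ell_m(n)$. Then $u(a_0\Gamma_n)\in H$ and $\ord_mu((a-a_0)\Gamma_n)\ge0$. As $m$ is arbitrary, $u(a\Gamma_n)\in H$. Hence $ua\in\cM_F$.
\end{proof}
\end{proposition}

We identify $\cM=\cM_F$ with $H\lf t\rf F$, and let $s_F\in\cM$ be the operator with symbol $F$.

\begin{lemma}\label{lem-centres}
The bimodule $\cM_\OO$ is free of rank $m^{d+e}$ over $C_\OO=R_\OO\lf t^m\rf$, which acts by bimodule endomorphisms. The central subrings of $\cB_\OO$ and $\cB'_\OO$ act through homomorphisms
$$\alpha:R_\OO\lf D^m\rf\to C_\OO,\qquad\beta:S_\OO\lf D'^m\rf\to C_\OO .$$
Here $\alpha$ is $R_\OO$-linear and $\alpha(D_i^m)=c_i$, while $\beta(D_j'^m)=t_j^m$ and $\beta(s)\equiv\varphi(s)\bmod(t^m)$ for $s\in S$. In particular, $I_m\cM\subset\cM I'_m$.
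\begin{proof}
It suffices to treat $\OO=\Z[\zeta_m]$. The ring $R_m$ and the $t_j^m$ act through central elements, and $\alpha$ is given by Lemma \ref{lem-kernel}. Right multiplication by a central element is $H[t]$-linear. It commutes with the $\gamma_i$, and with the $\gamma_{t_j}$, which are the right multiplications by the $\gamma'_j$. So it is given by a series in $C_\OO$, as in the proof of Lemma \ref{lem-kernel}. The constant term of $\beta(s)$ is $s_F(\iota_m(s))$, and this equals $\iota_m\varphi(s)$ because $s_F(J_m)\subset\Phi_mH$.
\end{proof}
\end{lemma}

For a $q$-difference module $M$ on $(S,y)$ we put $\varphi_F^*M=\varprojlim_f\cM\otimes_{\cB'}M/f$.

\begin{proposition}\label{prop-bundles}
We have $\varphi_F^*H'=H$. If $M$ is a vector bundle of rank $r$, then so is $\varphi_F^*M$.
\begin{proof}
The first claim holds because $H'=\cB'/\sum\cB'D'_j$ and $\cM/\sum t_j\cM=H$.

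Put $\Lambda=\Z[q]/f$ and $T=\cM/f\otimes^L_{\cB'/f}M/f$. The module $H_0(T)$ is finite over $H/f$, because $M/f$ is finitely generated and the $D'_j$ are nilpotent on it. Let $\kappa$ be a residue field of $\Lambda$ at a closed point, and let $\epsilon$ be a diagonal matrix unit of $\cB'_\kappa$. The three factors of $T$ are flat over $\Lambda$, so
$$T\otimes^L_\Lambda\kappa=\cM_\kappa\epsilon\otimes^L_{S_\kappa\lf D'^m\rf}\epsilon M_\kappa .$$
Here $\cM_\kappa\epsilon$ is projective of rank $m^d$ over $C_\kappa$, and $\epsilon M_\kappa$ is projective of rank $r$ over $S_\kappa$. By Lemma \ref{lem-tor}, this complex is a projective $R_\kappa$-module of rank $m^dr$ placed in degree $0$.

This module is maximal Cohen--Macaulay over the regular ring $H_\kappa$, hence projective over it. The $\gamma_i$ act on it bijectively by \eqref{eq-curvature}, and they permute each fibre of $\Spec H_\kappa\to\Spec R_\kappa$ transitively. So its rank over $H_\kappa$ is $r$. Consequently $T\otimes^L_{H/f}k(z)$ is $r$-dimensional and concentrated in degree $0$ for every closed point $z$. Its $H_1$ surjects onto $\Tor_1(H_0(T),k(z))$. Thus $H_0(T)$ is projective of rank $r$.
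\end{proof}
\end{proposition}

\subsection{The equivalence}

\begin{thm}\label{thm-equivalence}
Let $x$ and $y$ be two framings of a smooth $\Z$-algebra $R$. Let $F$ be a kernel for the identity map $\varphi:(R,y)\to(R,x)$.
\begin{enumerate}
\item The functor $\varphi_F^*$ is a $\Z[q]$-linear equivalence between the categories of $q$-difference modules. It lifts to an equivalence between the categories of $q$-connections.
\item It sends $H_y$ to $H_x$, and restricts to a rank preserving equivalence between the exact categories of vector bundles.
\item The $q$-Hodge complexes of $M$ and $\varphi_F^*M$ are quasi-isomorphic, naturally in $M$.
\end{enumerate}
\begin{proof}
The matrix $(\partial g_j/\partial x_i)$ is invertible, so $\alpha$ and $\beta$ are isomorphisms. In particular $I_m\cM=\cM I'_m$.

(1) Let $\OO=\Z[\zeta_m]$. Then $\cB_\OO$, $\cB'_\OO$ and $\cM_\OO$ are free $C_\OO$-modules of the same rank. We show that $\cM_\OO$ is an invertible bimodule, and may do so after localizing at a maximal ideal of $C_\OO$. This ideal lies over a residue field $\kappa$ of $\OO$, in which the order of $q$ may be smaller than $m$. The common centre $C_\kappa$ of $\cB_\kappa$ and $\cB'_\kappa$ is finite over $C_\OO$, so it has become semilocal.

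The module $\cM_\kappa$ over the matrix algebra $\cB_\kappa$ is $C_\kappa$-free of the same rank as $\cB_\kappa$. It is therefore free of rank one over $\cB_\kappa$. Lift a generator to $u\in\cM_\OO$. By Nakayama's lemma and equality of ranks, $u$ is a basis of $\cM_\OO$ over $\cB_\OO$. The rule $ub=\psi(b)u$ defines a $C_\OO$-algebra map $\psi:\cB'_\OO\to\cB_\OO$. Its reduction $\psi_\kappa$ is a map of matrix algebras of the same size over $C_\kappa$, hence bijective. So $\psi$ is bijective, and $\cM_\OO$ is invertible.

By Lemma \ref{lem-morita}, $\cM/f$ is invertible for every $f$. This gives the equivalence for $q$-difference modules.

The left multiplications by the $D_i$ form a regular sequence on $\cM/(q-1)=R\lf t\rf$, and so do the right multiplications by the $D'_j$. By \eqref{eq-A} and Lemma \ref{lem-blowup},
$$\cA\otimes_\cB\cM=\sum_k(q-1)^{-k}I_1^k\cM=\sum_k(q-1)^{-k}\cM I_1'^k=\cM\otimes_{\cB'}\cA'.$$
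Call this $(\cA,\cA')$-bimodule $\mathcal N$. The adjoint functors $\mathcal N\otimes_{\cA'}-$ and $\Hom_\cA(\mathcal N,-)$ lift $\cM\otimes_{\cB'}-$ and $\Hom_\cB(\cM,-)$. So they are inverse equivalences on modules killed by $f$. Now pass to the limit.

(2) The equivalence is exact modulo each $f$. In view of Proposition \ref{prop-bundles}, it remains to show that $M$ is a vector bundle if $\varphi_F^*M$ is one. The module $M/f$ is finitely generated over $\cB'$ by Morita invariance, and the $D_j'$ are nilpotent on it because $I_m\cM=\cM I_m'$. So it is finite over $H'/f$. The inverse of $\cM/f$ is flat over $\Z[q]/f$, and its fibres are projective of rank $m^{2d}$ over $C_\kappa$. The proof of Proposition \ref{prop-bundles} therefore applies to it, with $x$ and $y$ exchanged.

(3) Let $\mathcal K$ be the Koszul complex of the right multiplications by the $D_i$ on $\cB$, and define $\mathcal K'$ likewise. Then $\Hom_{\cB'}(\mathcal K',M)$ is the $q$-Hodge complex of $M$. The complex $\cM\otimes_{\cB'}\mathcal K'$ is the Koszul complex of the $t_j$ on $H\lf t\rf F$. Both it and $\mathcal K$ resolve $H$, and both are projective resolutions modulo every $f$. As $\mathcal K$ is free, we can choose a map $\mathcal K\to\cM\otimes_{\cB'}\mathcal K'$ over $H$. The induced map $\Hom(\mathcal K',M)\to\Hom(\mathcal K,\varphi_F^*M)$ is a quasi-isomorphism modulo every $f$ by (1). The transition maps are surjective, so it is a quasi-isomorphism.
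\end{proof}
\end{thm}

\section{Functoriality}

\subsection{The level}

\begin{definition}
Let $w\ge1$. A vector bundle $M$ has \emph{level $\le w$} if, for every $m$, we have $I_m^{w+1}M\subset\Phi_mM$, and $I_m^{k(w+1)}M\subset\Phi_m^{k+1}M$ for some $k\ge1$.
\end{definition}

\begin{lemma}\label{lem-level}
\begin{enumerate}
\item Vector bundles of rank $\le w$ have level $\le w$. So do iterated extensions of $w+1$ copies of $H$.
\item If $M$ has level $\le w$, then $\delta_n^{-1}D^n$ preserves $M$. For each $f$, it vanishes on $M/f$ for almost all $n$.
\item The functor $\varphi_F^*$ preserves level $\le w$. It sends vector bundles with $q$-connection to $q$-connections.
\end{enumerate}
\begin{proof}
(1) In the first case, a product of $w$ curvatures vanishes, since these are commuting nilpotent endomorphisms of a bundle of rank $\le w$ over the reduced ring $H/\Phi_m$. So $I_m^wM\subset\Phi_mM$, and we take $k=w$. In the second case, $I_mH\subset\Phi_mH$ gives $I_m^iM\subset\Phi_m^{i-w}M$ for $i\ge w$, and we take $k=2$.

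Part (2) follows from $D^n\in I_m^{\ell_m(n)}$, and part (3) from $I_m\cM\subset\cM I'_m$.
\end{proof}
\end{lemma}

For the rest of this section $w!$ is invertible in all framed algebras.

\begin{proposition}\label{prop-pairing}
Let $M$ have level $\le w$. The map $(u,v)\mapsto u\otimes v$ on $\cM_F\times M$ extends uniquely to a $\Z[q]$-bilinear map
$$\langle\ ,\ \rangle:\cD_\varphi\times M\to\varphi_F^*M$$
that is continuous in $u$. It satisfies $\langle bub',v\rangle=b\langle u,b'v\rangle$ for $b\in\cB$ and $b'\in\cB'$. If $u(1)=1$, then the elements $\langle u,v\rangle$, for $v\in M$, generate $(\varphi_F^*M)/f$ over $H$.
\begin{proof}
With $c_n=\delta_nu(\Gamma_n)\in H$, put
$$\langle u,v\rangle=\sum_nc_ns_F\otimes\delta_n^{-1}D'^nv .$$
By Lemma \ref{lem-level} this converges and is continuous in $u$. For $u\in\cM_F$ it equals $u\otimes v$. The operators that have a multiple $fu$ in $\cM_F$ are dense in $\cD_\varphi$ by Proposition \ref{prop-symbols}, and $\varphi_F^*M$ has no $\Sigma$-torsion. This gives uniqueness. It also extends the asserted identity from $\cM_F$ to $\cD_\varphi$.

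Since $\delta_n\delta_{n'}$ divides $\delta_{n+n'}$, the series $\sum c_n\delta_n^{-1}t^n$ with $c_n\in H$ form a ring. Those with $c_0=1$ are units. This ring acts on $H\otimes_{\Z[q]}M/f$ through $\sum c_n\otimes\delta_n^{-1}D'^n$. So, for $u(1)=1$, the map $a\otimes v\mapsto a\langle u,v\rangle$ is an automorphism followed by $a\otimes v\mapsto as_F\otimes v$. The latter map is onto $(\varphi_F^*M)/f$ by the formula above.
\end{proof}
\end{proposition}

\subsection{Canonical pullbacks}

\begin{thm}\label{thm-functorial}
Consider framed algebras over $\Z[1/w!]$, arbitrary ring homomorphisms between them, and vector bundles of level $\le w$.
\begin{enumerate}
\item The functor $\varphi^*=\varphi_F^*$ is independent of $F$ up to canonical isomorphism. It is exact and preserves ranks, level $\le w$ and $q$-connections.
\item There are canonical isomorphisms $\varphi^*\chi^*\cong(\varphi\chi)^*$ and $\id^*\cong\id$ that satisfy the cocycle and unit conditions. In particular, the category of vector bundles of level $\le w$ is canonically independent of the framing, and so is its subcategory of $q$-connections.
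\item Let $M$ and $N$ have level $\le a$ and $\le b$, with $a+b\le w$. Then $M\otimes N$ has level $\le w$, and $\varphi^*(M\otimes N)\cong\varphi^*M\otimes\varphi^*N$ canonically.
\end{enumerate}
\begin{proof}
(1) Let $F_1,F_2$ be kernels. The map $u\otimes v\mapsto\langle u,v\rangle_{F_2}$ from $\varphi_{F_1}^*M$ to $\varphi_{F_2}^*M$ takes $\langle u,v\rangle_{F_1}$ to $\langle u,v\rangle_{F_2}$ for all $u\in\cD_\varphi$, by uniqueness of the pairing. So these maps are transitive, and in particular bijective. The functor is right exact and preserves ranks, hence it is exact. The rest is Lemma \ref{lem-level}.

(2) By Lemma \ref{lem-composition} and Proposition \ref{prop-pairing}, the rule
$$\langle u,\langle u',v\rangle\rangle\mapsto\langle uu',v\rangle,$$
for $u$ and $u'$ in the bimodules of chosen kernels, defines a morphism $\varphi^*\chi^*M\to(\varphi\chi)^*M$. By density the rule then holds for all $u'\in\cD_\chi$, and next for all $u\in\cD_\varphi$. Taking $u(1)=u'(1)=1$ shows that the morphism is surjective modulo every $f$. The ranks agree, so it is bijective. In the same way $v\mapsto\langle\id,v\rangle$ is an isomorphism $M\to\id^*M$, where $\id$ is the identity of a framed algebra. The cocycle and unit conditions hold because they hold for the composition of operators.

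(3) By Lemma \ref{lem-universal}, the Habiro ring of $S\otimes S$ is $H'\widehat\otimes_{\Z[q]}H'$. On the exterior product $M\boxtimes N$, the ideal $I_m^k$ acts with $\Phi_m$-adic order at least
$$\min_{i+j=k}\Bigl(\Bigl\lfloor\frac i{a+1}\Bigr\rfloor+\Bigl\lfloor\frac j{b+1}\Bigr\rfloor\Bigr).$$
This is $\ge1$ for $k=w+1$, and it is $\ge k/w-2$ in general, since $a,b<w$. So $M\boxtimes N$ has level $\le w$.

Let $\mu$ denote the multiplication of $S$ or $R$. The multiplication $\tilde\mu$ of the Habiro ring lies in $\cD_\mu$, and $u\otimes u'\in\cD_{\varphi\otimes\varphi}$ for $u,u'\in\cD_\varphi$. We get morphisms
\begin{align*}
M\otimes N&\to\mu^*(M\boxtimes N),&v\otimes v'&\mapsto\langle\tilde\mu,v\boxtimes v'\rangle,\\
\varphi^*M\boxtimes\varphi^*N&\to(\varphi\otimes\varphi)^*(M\boxtimes N),&\langle u,v\rangle\boxtimes\langle u',v'\rangle&\mapsto\langle u\otimes u',v\boxtimes v'\rangle.
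\end{align*}
They are bijective by the argument of (2). The bundles $\varphi^*M$ and $\varphi^*N$ again have level $\le a$ and $\le b$, because $I_m\cM\subset\cM I_m'$. Now apply (2) to $\varphi\mu=\mu(\varphi\otimes\varphi)$.
\end{proof}
\end{thm}

\subsection{Comparison in characteristic zero}
Fix $m$, and put $\widehat M=\varprojlim_k(M/\Phi_m^k)\otimes\Q$. This is a module over $\Q(\zeta_m)\lf\hbar\rf$, where $q=\zeta_m\exp(\hbar)$. The map $\iota_m$ lifts uniquely to a map $\widehat R:=(R\otimes\Q(\zeta_m))\lf\hbar\rf\to\widehat H$ with $x_i\mapsto x_i^m$. The ring $\widehat H$ is free over $\widehat R$ on the monomials with exponents $<m$. Let $\widehat\cB$ be the ring of series $\sum a_nD^n$ with $a_n\in\widehat H$. It acts faithfully on $\widehat H$, and it acts on $\widehat M$ for every vector bundle $M$.

By \eqref{eq-curvature}, $\lambda_i=\log\gamma_i^m$ converges in $\widehat\cB$. The element $\gamma_i\exp(-\lambda_i/m)$ is the $\widehat R$-linear automorphism $x_i\mapsto\zeta_mx_i$. Averaging over these automorphisms shows that the projection $\pi:\widehat H\to\widehat R$ lies in $\widehat\cB$. By \eqref{eq-weyl}, $x_i^mD_i^m\pi$ is $\lambda_i\pi$ times an invertible power series in $\lambda_i$ and $\hbar$. So there is $\xi_i\in\widehat\cB$ with
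\begin{equation}\label{eq-xi}
x_i^m\xi_i=\log(\gamma_i^m)\,\pi .
\end{equation}
On $\widehat H$ we have $\xi_i=m^2\hbar\,\partial_i\circ\pi$, where $\partial_i$ is the $i$-th coordinate derivation of $R$. Hence
$$\rho_m(M)=\Bigl(\pi\widehat M,\ \sum_i\xi_i\,dx_i\Bigr)$$
is a finite projective $\widehat R$-module with a flat $m^2\hbar$-connection. This notion needs no coordinates, and it has an obvious pullback. The rank of $\rho_m(M)$ equals that of $M$, because after inverting the $x_i$ the monomials permute the $m^d$ eigenspaces.

\begin{proposition}\label{prop-realization}
For $M$ of level $\le w$ and every $m$, there is a natural isomorphism $\varphi^*\rho_m(M)\cong\rho_m(\varphi^*M)$.
\begin{proof}
Propositions \ref{prop-symbols} and \ref{prop-pairing} hold for $\widehat H$, $\widehat H'$ and $\widehat M$, with the same kernel and the same proofs. Only the index $m$ occurs, and \eqref{eq-dense} alone provides the extension from polynomials. The pairing takes values in $\widehat{\varphi^*M}$, since the $D'_j$ are nilpotent modulo each power of $\hbar$.

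Let $u=\varphi\circ\pi':\widehat H'\to\widehat H$. It satisfies $us=\varphi(s)u$ for $s\in\widehat S$, so it maps $J_m^k$ into $\hbar^k\widehat H$. Moreover,
$$u(1)=1,\qquad u=\pi u\pi',\qquad\xi_iu=\sum_j\partial_i(g_j)\,u\,\xi'_j .$$
So $v\mapsto\langle u,v\rangle$ induces a horizontal map $\varphi^*\rho_m(M)\to\rho_m(\varphi^*M)$. Its image generates $\widehat{\varphi^*M}$ over $\widehat H$. Applying $\pi$ shows that it is surjective, and the ranks agree.
\end{proof}
\end{proposition}

\subsection{Comparison over $\Z[1/2]\lf q-1\rf$}
Let $x,y$ be framings of $R$, let $\varphi=\id_R$, and suppose that $2$ is invertible in $R$. We write $(-)^\wedge$ for the $(q-1)$-completion. The equivalence of \cite[Proposition~2.5.5, Corollary~2.5.6]{C} is conjugation by an operator $s$ on $R\lf q-1\rf$ with the following properties:
\begin{itemize}
\item $s$ is a differential operator modulo each power of $q-1$, and $s\equiv1\bmod q-1$;
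\item $s\cA_y^\wedge s^{-1}=\cA_x^\wedge$;
\item for each prime $p$, the linearization of $s$ extends to the $p$-adic $q$-PD envelope of the diagonal, formed with the Frobenius lifts given by $y$ and $x$.
\end{itemize}

\begin{proposition}\label{prop-comparison}
Let $M$ be a $q$-connection of level $\le w$ on $(R,y)$. The equivalence of \cite{C} takes $M^\wedge$ to $(\varphi^*M)^\wedge$, naturally in $M$.
\begin{proof}
Let $\mathbb D$ be the ring of power series in $q-1$ whose coefficients are differential operators on $R\otimes\Q$. It is the $(q-1)$-completion of $\cA_y\otimes\Q$. So it acts on $V=\widehat M$, formed for $m=1$. The equivalence of \cite{C} takes $M^\wedge$ to the $\cA_x$-submodule $sM^\wedge\subset V$.

Substitute $t=(q-1)\tau$ and $y=g$ in $F/E$. The result $\sum b_n\tau^n$ lies in $1+(q-1)(R\otimes\Q)[\tau]\lf q-1\rf$, because $a_{j,1}\equiv g_j\bmod q-1$. The operators $s_F$ and $\sum b_n\nabla'^n$ have the same symbol, so they agree by \eqref{eq-dense}. Thus $s_F\in1+(q-1)\mathbb D$. The rule $u\otimes v\mapsto uv$ now defines a map $L:=(\varphi^*M)^\wedge\to V$. It induces a surjection $L/(q-1)\to M/(q-1)$, which is bijective by equality of ranks. So $L$ is a closed submodule of $V$, and it suffices to prove $sM\subset L$.

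Expand $s=\sum c_ns_F\nabla'^n$ in $\mathbb D$, with $c_n\to0$. Comparing symbols gives $c_n=(q-1)^{|n|}s(\Gamma_n)$. Let $\delta'_n$ be the part of $\delta_n$ prime to $q-1$. It divides $\nabla'^n$ on $M$. So it is enough to show that
$$\delta_n'c_n=s(P_n)\Big/\prod_{m\ge2}\Phi_m^{\lceil\theta\ell_m(n)\rceil}$$
lies in $R\lf q-1\rf$. We check this $p$-adically, where only the indices $m=p^a$ matter.

The Frobenius of a $q$-PD pair maps its ideal into $(\Phi_p)$ \cite[Definition~16.2]{BS}. Hence $\phi^a(y_j-g_j)=y_j^m-\phi_p^a(g_j)$ is divisible by $\Phi_m$ in the envelope. By Lemma \ref{lem-frobenius}, $\phi_p^a(g_j)\equiv a_{j,m}\bmod\Phi_m$. So $\Phi_m$ divides $\eta_j$ in the envelope, and $\Phi_m^{\ell_m(n)}$ divides $s(Q_n)$. The required divisibility of $s(P_n)$ follows from \eqref{eq-estimate}.
\end{proof}
\end{proposition}

\section{Counterexamples}\label{sec-counter}

Let $N\ge1$, and consider $R=\Z[1/N][x^{\pm1}]$ with the framings $x$ and $y=x-1$. Let $p\nmid N$ be a prime, let $m\ge2$ be prime to $p$, and let $\kappa$ be a residue field of $\Z[\zeta_m]$ of characteristic $p$. We put $h=q-1$, which is nonzero in $\kappa$. For both framings we write $X=\iota_m(x)\in R_m$. Thus $x^m=X$ in $H_x/\Phi_m$, and $y^m=X-1$ in $H_y/\Phi_m$.

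\subsection{Nilpotence}
Let $A_x\subset\cA_x$ be the subring generated by $H_x$ and $\nabla$. Complete $A_x$-modules are $q$-connections with no condition on the curvatures.

\begin{proposition}
There is no $\Z[q]$-linear equivalence between the categories of complete $A_x$-modules and complete $A_y$-modules.
\begin{proof}
Such an equivalence would restrict to a Morita equivalence between $A_{x,\kappa}$ and $A_{y,\kappa}$. The algebra $A_{y,\kappa}$ is free of rank $m^2$ over the central subring $R_\kappa[D^m]$.

At a geometric point where $y^m\ne0$ or $D^m\ne0$, the fibre is generated by $\gamma$ and an invertible element, $y$ or $D$, that commutes with $\gamma$ up to $q^{\pm1}$. This fibre is a matrix algebra if and only if $\gamma^m\ne0$. Where $D^m=0$ the fibre is a matrix algebra by Lemma \ref{lem-azumaya}. So the centre is the normal ring $R_\kappa[D^m]$. By \eqref{eq-curvature}, the non-Azumaya locus is the curve $y^mD^m=(-1)^m$, which is isomorphic to $\Spec R_\kappa[1/y]$.

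For the framing $x$ we get $\Spec R_\kappa[1/x]$. This locus is a Morita invariant. But the two curves are the projective line minus three and minus two points.
\end{proof}
\end{proposition}

\subsection{Small primes and tensor products}
Let $L=H_x[z]/(z^{p+1})\cdot v$ be the $q$-connection with $\gamma v=(1+hz)v$, where $z$ is a horizontal endomorphism. It has level $\le p$ by Lemma \ref{lem-level}.

Suppose that $T$ is an exact $\Z[q]$-linear functor to vector bundles on $(R,y)$, defined on $L$ and its subquotients $z^iL/z^jL$, with $T(H_x)\cong H_y$. The maps $z^i:L/zL\to z^iL/z^{i+1}L$ are isomorphisms for $i\le p$. Hence $L'=T(L)$ is free of rank one over $H_y[z]/(z^{p+1})$. On $L'/\Phi_m$ the operator $\gamma^m$ is linear and commutes with $\gamma$. So it is multiplication by an element
$$U(z)=1+cz+\cdots\in R_m[z]/(z^{p+1}).$$

\begin{proposition}
Let $w\ge p$. There is no exact $\Z[q]$-linear functor $T$ from $q$-connections of level $\le w$ on $(R,x)$ to vector bundles on $(R,y)$ with $T(H_x)\cong H_y$ and $\rho_m\circ T\cong\rho_m$. Thus Theorem \ref{thm-functorial} and Proposition \ref{prop-realization} hold together over $\Z[1/N]$ if and only if $w!$ is invertible in $\Z[1/N]$.
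\begin{proof}
By \eqref{eq-xi}, we have $X\xi=m\log(1+hz)$ on $\rho_m(L)/\hbar$, and $(X-1)\xi=\log U$ on $\rho_m(L')/\hbar$. The isomorphism between these modules respects $z$. It also respects $\xi$, since $dx=dy$. Therefore
$$U=(1+hz)^{m(1-1/X)}.$$
The coefficient of $z^pX^{-p}$ in this expression is $(-mh)^p/p!$. It is not integral at $p$, a contradiction.
\end{proof}
\end{proposition}

The last result assumes no compatibility with $\rho_m$.

\begin{thm}
For every $N$, there is no $\Z[q]$-linear monoidal equivalence between the exact categories of vector bundles with $q$-connection on $(R,x)$ and on $(R,y)$.
\begin{proof}
Let $T$ be such an equivalence. The tensor product over $\Z[q][z]/(z^{p+1})$ of two modules like $L$ is the cokernel of $z\otimes1-1\otimes z$. The kernel, image and cokernel of this map are vector bundles, so $T$ respects these products.

Let $L^{(p)}$ be the $p$-th power of $L$ for this product, and put $b=((1+hz)^p-1)/h$. The rule $z^iv\mapsto b^iv^{\otimes p}$ is a morphism $L\to L^{(p)}$. It intertwines $z$ with $b$ and is an isomorphism modulo $z$. Its image under $T$ therefore takes a generator of $L'$ to a generator of $L'^{(p)}$. Hence $U(b)=U(z)^p$.

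Over $\kappa$ we have $b=h^{p-1}z^p$, so $c^p=h^{p-1}c$ in the domain $R_\kappa$. Thus $c$ is a constant. By \eqref{eq-curvature} it is divisible by the nonunit $X-1$. So $c=0$ in $R_\kappa$.

We have $\Ext^1(H_y,H_y)=H_y/\nabla H_y$, and its base change to $\kappa$ is $R_\kappa\cdot y^{m-1}$. If the class of $L'/z^2$ in it is $ay^{m-1}$, then $c=mha\,y^m$. So this class vanishes. The same calculation for $L/z^2$, where $\gamma^m=1+mhz$, shows that its class in $\Ext^1(H_x,H_x)\otimes\kappa$ does not vanish. But $T$ induces a $\Z[q]$-linear bijection on $\Ext^1$ that takes one class to the other.
\end{proof}
\end{thm}

\section{Appendix}

\subsection{Three algebraic lemmas}

\begin{lemma}\label{lem-blowup}
Let $M$ be a module over $\Z[q,D_1,\dots,D_d]$ on which $q-1,D_1,\dots,D_d$ is a regular sequence. Then $M\otimes_{\Z[q,D]}\Z[q,\nabla]$, with $D_i=(q-1)\nabla_i$, has no $(q-1)$-torsion. So it equals $\sum_n(q-1)^{-|n|}D^nM\subset M[1/(q-1)]$.
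\begin{proof}
The sequence $q-1,\ D_1-(q-1)\nabla_1,\ \dots,\ D_d-(q-1)\nabla_d$ is regular on the polynomial module $M[\nabla]$. Its first Koszul homology vanishes, and it surjects onto the torsion in question.
\end{proof}
\end{lemma}

\begin{lemma}\label{lem-tor}
Let $A,A'$ be noetherian rings. Let $A'\lf Y_1,\dots,Y_e\rf\to A\lf Y_1,\dots,Y_e\rf$ be a ring homomorphism that maps the $Y_j$ to generators of the ideal $(Y)$. Let $M$ be an $A'\lf Y\rf$-module that is killed by a power of $(Y)$ and is projective of rank $r$ over $A'$. Let $L$ be projective of rank $l$ over $A\lf Y\rf$. Then $L\otimes^L_{A'\lf Y\rf}M$ is a projective $A$-module of rank $lr$, placed in degree $0$.
\begin{proof}
After a change of variables over $A$, we may assume $Y_j\mapsto Y_j$. Let $\nu_j$ be the action of $Y_j$ on $M$. The Koszul complex of the $Y_j-\nu_j$ on $A'\lf Y\rf\otimes_{A'}M$ is a projective resolution of $M$. So our complex is their Koszul complex on $Q=L\otimes_{A'}M$. Its terms are flat over $A$ and its homology is finite over $A$. It therefore suffices to prove the claim after base change to the residue field $k$ of a maximal ideal of $A$.

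The module $Q\otimes_Ak$ is free of rank $lr$ over $k\lf Y\rf$, hence Cohen--Macaulay over the local ring $k\lf Y\rf[\nu]$. The systems of parameters $(Y_j)$ and $(Y_j-\nu_j)$ agree modulo nilpotents. So both are regular sequences on this module, and both have multiplicity $lr$.
\end{proof}
\end{lemma}

\begin{lemma}\label{lem-morita}
Let $B,B'$ be flat $\Z[q]/f$-algebras, and let $M$ be a $(B,B')$-bimodule that is flat over $\Z[q]/f$. If $M/\Phi_m$ is invertible for every $\Phi_m\mid f$, then $M$ is invertible.
\begin{proof}
Every module over $B$ or $B'$ has a finite filtration whose graded pieces are killed by some $\Phi_m$. On such a piece, flatness allows us to compute $\Ext^1_B(M,-)$ and $\Tor_1^{B'}(M,-)$ modulo $\Phi_m$, where they vanish. So the adjoint functors $M\otimes_{B'}-$ and $\Hom_B(M,-)$ are exact. The unit and counit are isomorphisms on the graded pieces, hence on all modules.
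\end{proof}
\end{lemma}

\end{document}
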